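\documentclass[10pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,a4wide}
\usepackage[hidelinks]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand\del{\partial}
\newcommand\delu{\underline{\partial}}
\newcommand\Deltau{\underline{\Delta}}
\newcommand\eps{\epsilon}
\newcommand\RR{\mathbb R}
\newcommand\Hcal{\mathcal H}
\newcommand\Kcal{\mathcal K}
\newcommand\Lcal{\mathcal L}
\newcommand\EW{E_{\mathrm W}}
\newcommand\EKG{E_{\mathrm{KG}}}
\newcommand\step[1]{\medskip\noindent{\bf #1}}

\begin{document}

\title{A short proof of the hyperboloidal energy hierarchy\\ for a wave-Klein-Gordon model}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short, self-contained proof of global existence, and of the weighted energy and decay bounds of LeFloch, Oliver, and Tsutsumi, for the wave-Klein-Gordon model of LeFloch--Ma and Wang. The fractional energy estimates follow from two conservation laws by H\"older's inequality. The sharp decay of the wave component follows by comparison with the function $1/t$. The bootstrap consists of two inequalities on the Klein-Gordon component. One endpoint of the original statement, the uniform bound on the top-order Klein-Gordon energy without boosts, turns out to be false. We prove the bound $\eps s^{C\eps}$ in its place and show that this rate occurs.
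\end{abstract}

\section{Introduction}

\paragraph{Aim of this paper.}

LeFloch, Oliver, and Tsutsumi \cite[Theorem 2.1]{LOT} stated a family of weighted energy bounds, indexed by $a\in[0,1]$, for small solutions to a quasilinear wave-Klein-Gordon system. Their argument has two layers. The first is a fractional Morawetz estimate, derived in Bondi coordinates from three families of multipliers and two conformal changes of metric. The second is the existence proof of LeFloch and Ma \cite{LM}, to which they refer in order to close the bootstrap. We replace both layers by a short argument that rests on three observations.
\begin{itemize}
\item[(i)] The fractional estimates need no multiplier of their own. For a free wave they follow by {\sl H\"older's inequality} from the conservation of the energy and of the conformal energy. Duhamel's formula then handles a source.

\item[(ii)] The function equal to $1/t$ inside the light cone and to $0$ outside solves $-\Box\psi=2t^{-3}$ inside, with no contribution from the cone. It is therefore an {\sl exact barrier} for the wave component.

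\item[(iii)] If every boost carries the weight $s^{-\delta}$, where $s$ is the hyperboloidal time, then the whole hierarchy is encoded in {\sl one energy bound and one pointwise bound}. These are improved in a single pass, with no induction on the number of boosts.
\end{itemize}
Apart from local existence, we use only the Sobolev and Hardy inequalities in $\RR^3$ and the positivity of the fundamental solution of the wave equation.

\paragraph{The system of interest.}

With $\Box=-\del_t^2+\Delta_x$ on $\RR^{3+1}$, the model reads
\begin{equation}\label{system}
\begin{aligned}
-\Box u&=F:=P^{\alpha\beta}\del_\alpha v\,\del_\beta v+Rv^2,
\\
\Lcal v&:=-\Box v+c^2v-uH^{\alpha\beta}\del_\alpha\del_\beta v=0 .
\end{aligned}
\end{equation}
Here $P^{\alpha\beta},R,H^{\alpha\beta}$ and $c>0$ are constants, and we may take $H$ symmetric. The values of $u,\del_tu,v,\del_tv$ are prescribed on a hyperboloid.

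\paragraph{Background and earlier work.}

The system was extracted from the Einstein-Klein-Gordon equations by LeFloch and Ma \cite{LM} and by Wang \cite{Wang}. Ionescu and Pausader \cite{IP} treated it by Fourier methods. The bootstrap in \cite{LM} has four families of energy bounds and lets the top-order Klein-Gordon energy grow slightly faster than $s^{1/2}$. The works closest to ours, besides \cite{LOT}, are those of Duan, Ma, and Zhang \cite{DMZ}, who reduced this growth to a small power by means of the conformal energy, and of Chen and Lindblad \cite{CL}, who also use the conformal energy and determine the asymptotics. See \cite{MZ} for a recent application of the same scheme.

Several of our tools are borrowed. The conformal energy on hyperboloids is due to Ma and Huang \cite{MH} and Wong \cite{Wong}, and fractional Morawetz estimates go back to Lindblad and Sterbenz \cite{LSt}. Integration along rays is due to Klainerman \cite{Klainerman}. It was adapted to \eqref{system} in \cite{LM}, which is also the source of the idea of grading growth rates by the number of boosts. Comparison arguments for the wave equation go back to John \cite{John}, and solutions homogeneous of degree $-1$ are studied in \cite{CL,LSc}. The bound obtained from (ii) is a special case of the sup-norm estimate in \cite{LM}. Our point is that this case suffices and has a proof of a few lines. The growth mechanism in Appendix~\ref{appendix} is the one known for quasilinear wave equations \cite{Alinhac,Lindblad}.

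\paragraph{Notation and outline.}

Greek indices range over $0,\dots,3$ and are lowered with the Minkowski metric $\eta$, so that $x_0=-t$. Latin indices range over $1,2,3$. We write $r=|x|$ and $y_+=\max(y,0)$. The constants in $\lesssim$, $\approx$ and $O(\cdot)$ may depend on the coefficients of \eqref{system} and on the parameters $s_0,N,\theta$ below, but not on $\eps$, $a$, or the time of existence.

Section~\ref{sec2} states the results. Section~\ref{sec3} contains the energy estimates, Section~\ref{sec4} the pointwise estimates, and Section~\ref{sec5} the bootstrap. Appendix~\ref{appendix} gives two examples, which are not used in the proof.

\section{Statement of the main results}\label{sec2}

\subsection{The hyperboloidal foliation}

\paragraph{Spacetime slices.}

Let $s=\sqrt{t^2-r^2}$, let $\Hcal_s$ denote the level sets of this function in $\{t>0\}$, and fix $s_0>1$. As in \cite{LOT}, all functions are supported in the cone $\Kcal=\{r<t-1\}$. We set $\lambda=t/s$. In $\Kcal$ we have
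\begin{equation}\label{cone}
s\le t\le s^2,\qquad 1\le\lambda\le s,\qquad t-r\approx s^2/t .
\end{equation}
In particular, $\Kcal\cap\{s\le s_1\}$ is bounded for every $s_1$.

\paragraph{Vector fields.}

The boosts are $L_i=t\del_i+x^i\del_t$. In the coordinates $(s,x)$, the coordinate vector fields are
\[
\del_s=\lambda^{-1}\del_t,\qquad \delu_i=\del_i+(x^i/t)\del_t=t^{-1}L_i .
\]
With $X=x^i\delu_i$ and $\Deltau=\sum_i\delu_i^2$, the chain rule gives
\begin{equation}\label{box}
-\Box=\del_s^2+s^{-1}(2X+3)\del_s-\Deltau,\qquad dt\,dx=\lambda^{-1}ds\,dx .
\end{equation}

The letter $Z$ denotes a product, in any order, of translations $\del_\alpha$ and boosts $L_i$. We write $|Z|$ for the number of factors and $k(Z)$ for the number of boosts among them. Every $Z$ commutes with $\Box$. Since $[L_i,\del_\alpha]$ is a constant-coefficient vector field,
\begin{equation}\label{commute}
[Z,\del_\alpha]\ \text{ is a linear combination of operators }\ \del_\beta Z',\quad |Z'|<|Z|,\quad k(Z')<k(Z).
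\end{equation}

\subsection{Functional spaces of interest}

We write $\|\cdot\|$ for the norm of $L^2(\Hcal_s,dx)$, and $\del\phi$, $\delu\phi$, $L\phi$ for the collections of all $\del_\alpha\phi$, $\delu_i\phi$, $L_i\phi$. With $\tau_\pm=(1+(t\pm r)^2)^{1/2}$, the energies of \cite{LOT} are
\begin{align*}
\|w\|_{\EKG}&=\|\del_sw\|+\|\delu w\|+\|w\|,
\\
\|\phi\|_{\EW^a}&=\big\|\big(1+a\tau_+^a(\tau_-/\tau_+)^{\max(a,1/2)}\big)\del_s\phi\big\|+s^a\|\delu\phi\|+as^a\|\phi/t\| .
\end{align*}
It is more convenient to work with
\[
e[w]=|\del_sw|+|\delu w|+|w|,\qquad
\|\phi\|_a=\|(s^2/t)^a\del_s\phi\|+s^a\|\delu\phi\| .
\]
Clearly $\|w\|_{\EKG}\approx\|e[w]\|$ and $|\del w|\lesssim\lambda e[w]$. Hardy's inequality in $\RR^3$ gives $\|\phi/t\|\le\|\phi/r\|\le2\|\delu\phi\|$. The weight of $\del_s\phi$ in $\EW^a$ is at most $1+\tau_-^a\lesssim(s^2/t)^a$. Hence
\begin{equation}\label{norms}
\|\phi\|_{\EW^a}+s^a\|\phi/t\|\lesssim\|\phi\|_a,\qquad a\in[0,1].
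\end{equation}

\subsection{Existence theory for the wave-Klein-Gordon model}

\paragraph{Main statement.}

\begin{theorem}[Global existence and energy hierarchy]\label{main}
Let $N\ge8$ be an integer and let $\theta>0$. There exist $\eps_0,C>0$ with the following property. Suppose that the data are compactly supported in $\Hcal_{s_0}\cap\Kcal$ and that, for some $\eps\le\eps_0$,
\begin{equation}\label{data}
\sum_{|I|+|J|\le N}\Big(\|\del^IL^Ju(s_0)\|_{\EW^0}+\|\del^IL^Jv(s_0)\|_{\EKG}\Big)\le\eps .
\end{equation}
Then the solution to \eqref{system} exists for all $s\ge s_0$. For all $a\in[0,1]$ and $|I|+|J|\le N$ it satisfies
\begin{equation}\label{main1}
\|\del^IL^Ju(s)\|_{\EW^a}\le C\eps s^{(a-1/2)_++\theta},\qquad
\|\del^IL^Jv(s)\|_{\EKG}\le C\eps s^{\theta}.
\end{equation}
In the absence of boosts,
\begin{equation}\label{main2}
\|\del^Iv(s)\|_{\EKG}\le C\eps\quad(|I|<N),\qquad
\|\del^Iv(s)\|_{\EKG}\le C\eps s^{C\eps}\quad(|I|=N).
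\end{equation}
Moreover,
\begin{equation}\label{main3}
t^{1/2}|\del^Iu|\le C\eps s^{-1/2}\quad(|I|<N),\qquad
t^{3/2}|\del^Iv|\le C\eps
\begin{cases}
1,&|I|\le N-4,\\
s^\theta,&|I|\le N-2,\\
s^{1+\theta},&|I|=N-1.
\end{cases}
\end{equation}
\end{theorem}

\begin{proposition}[Both growth rates occur]\label{sharp}
\leavevmode
\begin{enumerate}
\item Let $P=0$, $R=0$, and $H^{\alpha\beta}\del_\alpha\del_\beta=\del_t^2$. There is $c_0>0$ such that, for every small $\eps$ and every $s\ge s_0$, some smooth data satisfying \eqref{data} give $\|\del_t^Nv(s)\|_{\EKG}\ge c_0\eps s^{c_0\eps}$. There are also data satisfying \eqref{data} for which this energy is unbounded in $s$.

\item Let $H=0$, $F=\sum_\alpha(\del_\alpha v)^2+c^2v^2$, and $v\not\equiv0$. If $a>1/2$, then $\|u(s)\|_{\EW^a}$ is not $O(s^p)$ for any $p<a-1/2$.
\end{enumerate}
\end{proposition}

\paragraph{Comparison with the original statement.}

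The hypothesis of \cite[Theorem 2.1]{LOT} is \eqref{data} with two further nonnegative terms on the left. The conclusion is that, for some $\delta\in(0,1)$,
\begin{gather*}
\|\del^IL^Ju\|_{\EW^a}\lesssim\eps s^{(a-1/2)_+\delta+\max(|J|,1)\delta},\qquad
\|\del^IL^Jv\|_{\EKG}\lesssim\eps s^{(1/2-a)_++|J|\delta},
\\
\tau_+^{1/2}|\del^Iu|\lesssim\eps s^{k\delta-1/2},\qquad
\tau_+^{3/2}|\del^Iv|\lesssim\eps s^{(1/2-a)_+\delta+k\delta}\qquad(|I|\le k).
\end{gather*}
The range of $k$ in the second line is not specified there. It cannot exceed $N-1$, since $H^1(\RR^3)\not\subset L^\infty(\RR^3)$.

Theorem~\ref{main} with $\theta=1/4$ gives all these bounds with $\delta=1/2$ and $k\le N-1$, with one exception: the energy of $v$ when $J=0$, $|I|=N$, and $a>1/2-C\eps$. For a fixed $a<1/2$ the exception disappears once $\eps$ is small. For $a\ge1/2$ the bound in question is false, by the first part of Proposition~\ref{sharp}, and \eqref{main2} is its correct form.

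One naturally wants $\delta$ to be small. Taking $\theta=\delta$ gives the same conclusions for every $\delta>0$, in the Sobolev range $k\le N-2$, provided that the term $(a-1/2)_+\delta$ in the first exponent is read as $(a-1/2)_+$. This changes nothing for $a\le1/2$. For $a>1/2$ the change is necessary, by the second part of Proposition~\ref{sharp}.

\paragraph{Main energy and pointwise estimates.}

The wave component is controlled by two linear estimates. In both, $\phi$ is sufficiently regular, defined for $s_0\le s\le s_1$, and supported in $\Kcal$.

\begin{proposition}[Fractional energy estimate]\label{frac}
For every $a\in[0,1]$,
\[
\|\phi(s)\|_a\lesssim\|\phi(s_0)\|_0+\int_{s_0}^s\sigma^a\|\Box\phi(\sigma)\|\,d\sigma .
\]
\end{proposition}

\begin{proposition}[Comparison with $1/t$]\label{barrier}
Suppose that $|\Box\phi|\le Mt^{-3}$, and that $|\phi|+|\del\phi|\le M$ where $s\le s_0+1$. Then $|\phi|\lesssim M/t$.
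\end{proposition}

\section{Hyperboloidal energy estimates}\label{sec3}

\subsection{The wave equation}

\begin{proof}[Proof of Proposition~\ref{frac}]
{\bf 1. Two conservation laws.} Suppose first that $\Box\phi=0$. The operator $2X+3$ is skew-symmetric on $L^2(dx)$. Multiplying \eqref{box} by $\del_s\phi$, we see that
\[
E_0=\|\del_s\phi\|^2+\|\delu\phi\|^2
\]
is constant. Next, let $K\phi=(s\del_s+2X+2)\phi$. By \eqref{box},
\[
\del_sK\phi=s\Deltau\phi,\qquad
\delu_iK\phi=\big(s\del_s+1+(2X+3)\big)\delu_i\phi .
\]
Therefore $\frac{d}{ds}\|K\phi\|^2=-2s\langle\delu\phi,\delu K\phi\rangle=-\frac{d}{ds}\big(s^2\|\delu\phi\|^2\big)$, and
\[
E_1=\|K\phi\|^2+s^2\|\delu\phi\|^2
\]
is constant as well.

\step{2. Interpolation.} We have $(s^2/t)|\del_s\phi|\le|K\phi|+2s|\delu\phi|+2s|\phi|/t$, so Hardy's inequality gives $\|\phi\|_1^2\lesssim E_1$. By H\"older's inequality,
\begin{equation}\label{holder}
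\|\phi\|_a\lesssim\|\phi\|_0^{1-a}\|\phi\|_1^a\lesssim E_0^{(1-a)/2}E_1^{a/2}.
\end{equation}

\step{3. Source term.} In general, Duhamel's formula for \eqref{box} reads $\phi=\phi_*+\int_{s_0}^s\phi_\sigma\,d\sigma$. Here $\phi_*$ is the free wave with the data of $\phi$, and $\phi_\sigma$ is the free wave with $\phi_\sigma=0$ and $\del_s\phi_\sigma=-\Box\phi$ on $\Hcal_\sigma$. For $\phi_*$ we have $E_1\lesssim E_0\approx\|\phi(s_0)\|_0^2$, because $\Hcal_{s_0}\cap\Kcal$ is bounded. For $\phi_\sigma$ we have $E_0=\|\Box\phi(\sigma)\|^2$ and $E_1=\sigma^2E_0$. Apply \eqref{holder} to each of these waves and integrate in $\sigma$.
\end{proof}

\subsection{The Klein-Gordon equation}

\begin{lemma}[Energy inequality]\label{KGenergy}
If $t|u|$ is sufficiently small, then every $w$ supported in $\Kcal$ satisfies
\[
\|e[w](s)\|\lesssim\|e[w](s_0)\|+\int_{s_0}^s\big\|\,|\Lcal w|+|\del u||\del w|\,\big\|\,d\sigma .
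\]
\end{lemma}

\begin{proof}
Let $g^{\alpha\beta}=\eta^{\alpha\beta}+uH^{\alpha\beta}$ and
\[
T^\alpha=-g^{\alpha\beta}\del_\beta w\,\del_tw+\tfrac12(\del_tx^\alpha)\big(g^{\mu\nu}\del_\mu w\,\del_\nu w+c^2w^2\big).
\]
Then $\del_\alpha T^\alpha=\Lcal w\,\del_tw+O(|\del u||\del w|^2)$. The flux density through $\Hcal_s$ is
\[
T^0-(x^i/t)T^i=\tfrac12\big((\del_sw)^2+|\delu w|^2+c^2w^2\big)+O(|u||\del w|^2).
\]
This is comparable to $e[w]^2$, since $|\del w|^2\lesssim\lambda^2e[w]^2$ and $\lambda^2\le t$. Let $E(s)$ be its integral over $\Hcal_s$. The divergence theorem and \eqref{box} give
\[
E'(s)=\int_{\Hcal_s}\lambda^{-1}\del_\alpha T^\alpha\,dx
\lesssim\big\|\,|\Lcal w|+|\del u||\del w|\,\big\|\,E(s)^{1/2}.\qedhere
\]
\end{proof}

\section{Pointwise estimates}\label{sec4}

\subsection{The Sobolev inequality}

The following inequality is classical \cite{Klainerman,Hormander}. For each fixed $p\in\RR$, on $\Hcal_s$,
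\begin{equation}\label{sobolev}
t^{p+3/2}|\phi|\lesssim\sum_{|Z|=k(Z)\le2}\|t^pZ\phi\| .
\end{equation}
Indeed, given $(t,x)\in\Hcal_s$, the time coordinate is comparable to $t$ on the part $|x'-x|\le t/2$ of $\Hcal_s$. Moreover $t\delu_i=L_i$ and $t^2\delu_i\delu_j=L_iL_j-(x^i/t)L_j$. So \eqref{sobolev} is the embedding $H^2\subset L^\infty$, rescaled to this ball.

\subsection{The wave equation}

\begin{proof}[Proof of Proposition~\ref{barrier}]
Let $\psi=t^{-1}\mathbf 1_{\{r<t\}}$. We claim that, in the sense of distributions,
\begin{equation}\label{psi}
-\Box\psi=2t^{-3}\mathbf 1_{\{r<t\}} .
\end{equation}
This is clear off the cone $r=t$. Near the cone and away from its vertex, write $-r\Box\psi=(\del_t-\del_r)(\del_t+\del_r)(r\psi)$. The field $\del_t+\del_r$ is tangent to the cone, so $(\del_t+\del_r)(r\psi)=(t-r)_+/t^2$. This function is continuous, so no measure appears on the cone. Finally, both sides of \eqref{psi} are homogeneous of degree $-3$, and no nonzero distribution of that degree is supported at the origin of $\RR^4$.

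Let $\chi(s)$ be a smooth cutoff, equal to $0$ for $s\le s_0$ and to $1$ for $s\ge s_0+1$. Since $\Kcal\cap\{s\le s_0+1\}$ is bounded, we have $|\Box(\chi\phi)|\lesssim Mt^{-3}\mathbf 1_{\{r<t\}}$ for $s\le s_1$. The retarded fundamental solution of $-\Box$ is a positive measure, and $s$ does not decrease along future-directed causal curves. Hence $|\chi\phi|\lesssim M\psi$ for $s\le s_1$. The remainder $(1-\chi)\phi$ is $O(M)$ and is supported where $t\lesssim1$.
\end{proof}

\subsection{The Klein-Gordon equation}

A {\sl ray} is a half-line from the origin inside $\{r<t\}$, parametrized by $s$. The function $\lambda$ is constant on each ray. We write $[w]=\sum_{|Z|\le2}|Zw|$.

\begin{lemma}[Integration along rays]\label{ray}
If $t|u|$ is sufficiently small, then every $w$ supported in $\Kcal$ satisfies, along each ray,
\[
s^{3/2}e[w](s)\lesssim[w](s_0)+s^{1/2}[w](s)
+\int_{s_0}^s\Big(\sigma^{3/2}|\Lcal w|+\sigma^{-1/2}\big(1+\sigma^2|\del u|+t|Lu|\big)[w]\Big)d\sigma .
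\]
\end{lemma}

\begin{proof}
{\bf 1. The equation on a ray.} The derivative along rays is $D=\del_s+s^{-1}X$. For $W=s^{3/2}w$ we compute
\[
s^{-3/2}D^2W=\del_s^2w+s^{-1}(2X+3)\del_sw+s^{-2}\big(X^2+2X+\tfrac34\big)w .
\]
Since $X=(x^i/t)L_i$ commutes with $\del_s=\lambda^{-1}\del_t$, we have
\[
|Xw|+|X^2w|+t^2|\Deltau w|+\lambda|\del_sw|+\lambda|X\del_sw|\lesssim[w].
\]
Also $\del_s^2w=\lambda^{-2}\del_t^2w+r^2t^{-3}\del_tw$. Using \eqref{box} and \eqref{cone}, we obtain two expressions for the same quantity:
\begin{equation}\label{two}
s^{-3/2}D^2W=-\Box w+O(s^{-2})[w]=\lambda^{-2}\del_t^2w+O(t^{-1})[w].
\end{equation}
Let $h=H^{\alpha\beta}x_\alpha x_\beta/s^2$. This function is $O(\lambda^2)$ and is constant on rays. From $\del_i=-(x^i/t)\del_t+t^{-1}L_i$ and \eqref{two} we get
\[
H^{\alpha\beta}\del_\alpha\del_\beta w=h\lambda^{-2}\del_t^2w+O(t^{-1})[w]=hs^{-3/2}D^2W+O(\lambda^2/t)[w].
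\]
Since $|u|\lambda^2/t\lesssim s^{-2}$, it follows that
\begin{equation}\label{ode}
(1-uh)D^2W+c^2W=s^{3/2}\Lcal w+O(s^{-1/2})[w].
\end{equation}

\step{2. The energy on a ray.} The quantity $|uh|\lesssim t|u|$ is small, so
\[
Q:=(1-uh)(DW)^2+c^2W^2\approx(DW)^2+W^2 .
\]
Multiplying \eqref{ode} by $DW$ gives
\[
|DQ^{1/2}|\lesssim s^{3/2}|\Lcal w|+s^{-1/2}[w]+\lambda^2|Du||DW| .
\]
In the last term we use $|DW|\lesssim s^{3/2}\lambda^{-1}[w]$ and $st|Du|\lesssim s^2|\del u|+t|Lu|$. It remains to integrate along the ray, and to note that $Q^{1/2}\lesssim s^{3/2}[w]$ and $s^{3/2}e[w]\lesssim Q^{1/2}+s^{1/2}[w]$.
\end{proof}

\section{Boundedness property for the wave-Klein-Gordon model}\label{sec5}

\subsection{The nonlinear terms}

Set $m=N-4$, so that $m\ge N/2\ge4$. Fix $\delta>0$ so small that $\gamma:=(N+1)\delta\le\min(\theta,1/4)$, and define
\[
|\phi|_n=\sum_{|Z|\le n}s^{-k(Z)\delta}|Z\phi|,\qquad
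e_n=\sum_{|Z|\le n}s^{-k(Z)\delta}e[Zv].
\]
The Leibniz rule and \eqref{commute} give
\begin{equation}\label{rules}
|\phi\phi'|_n\lesssim\sum_{i+j\le n}|\phi|_i|\phi'|_j,\qquad
|v|_n+|\del v|_n\lesssim\min(\lambda e_n,\,e_{n+1}),\qquad
|\del^2v|_n\lesssim\lambda e_{n+1}.
\end{equation}

\begin{lemma}[Source and commutator]\label{nonlinear}
Every solution to \eqref{system} satisfies
\begin{gather}
|F|_m\lesssim\lambda e_m^2,\qquad |F|_N\lesssim\lambda^2e_me_N,\label{source}
\\
s^{-k(Z)\delta}|\Lcal Zv|\lesssim
\begin{cases}
\lambda|u|_me_m,&|Z|\le m,\\
\lambda|u|_me_N+\lambda|u|_Ne_m,&|Z|\le N.
\end{cases}\label{comm}
\end{gather}
\end{lemma}

\begin{proof}
In each term of $|F|_n$, one factor carries at most $n/2$ vector fields. By \eqref{rules}, that factor is $O(e_m)$ if $n=m$ and $O(\lambda e_m)$ if $n=N$. The other factor is $O(\lambda e_n)$. This proves \eqref{source}.

Next, $\Lcal Zv=[Z,uH^{\alpha\beta}\del_\alpha\del_\beta]v$ is a linear combination of products $Z_1u\,Z_2\del^2v$ with
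\[
|Z_1|+|Z_2|\le|Z|,\qquad|Z_2|<|Z|,\qquad k(Z_1)+k(Z_2)\le k(Z).
\]
Each product is $O\big(s^{k(Z)\delta}\lambda|u|_{|Z_1|}e_{|Z_2|+1}\big)$. If $|Z_1|>m$, then $|Z_2|+1\le N-m\le m$. This proves \eqref{comm}.
\end{proof}

\subsection{Closing the bootstrap argument}

Since $\Hcal_{s_0}\cap\Kcal$ is bounded, \eqref{data} and Hardy's inequality show that all derivatives of $u$ and $v$ of order at most $N+1$ are $O(\eps)$ in $L^2(\Hcal_{s_0})$. We use the standard local theory for quasilinear hyperbolic equations \cite[Chapter 6]{Hormander} in the coordinates $(s,x)$. It gives a unique local solution, supported in $\Kcal$, whose derivatives of order at most $N+1$ are continuous in $s$ with values in $L^2$. The solution extends as long as these norms stay bounded and $t|u|$ stays small. It is a limit of smooth solutions, which justifies our computations.

Assume that, on an interval $[s_0,s_1]$,
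\begin{equation}\label{boot}
\|e_N\|\le\eps^{1/2}s^\delta,\qquad e_m\le\eps^{1/2}\lambda^{-2}s^{-3/2}.
\end{equation}
For small $\eps$ this holds when $s_1$ is close to $s_0$. We will prove the same bounds with $C\eps$ in place of $\eps^{1/2}$. Below, $k$ stands for $k(Z)$.

\step{1. Energy of the wave component.} By \eqref{source} and \eqref{boot}, $\|ZF\|\lesssim\eps s^{-3/2+(k+1)\delta}$ for $|Z|\le N$. Proposition~\ref{frac} gives
\begin{equation}\label{uenergy}
\|Zu\|_a\lesssim\eps s^{(a-1/2)_++(k+1)\delta},\qquad|Z|\le N,\quad a\in[0,1].
\end{equation}
Take $a=1/2$. By \eqref{norms} and the inequality $s^2t^{-3/2}\le s^{1/2}$,
\begin{equation}\label{uL2}
\|s^{1/2}t^{-1}Zu\|+\|s^2t^{-3/2}\del Zu\|\lesssim\eps s^{(k+1)\delta},\qquad|Z|\le N.
\end{equation}
Then \eqref{sobolev} and \eqref{commute} yield
\begin{equation}\label{usob}
(st)^{1/2}|Zu|+s^2|\del Zu|\lesssim\eps s^\gamma,\qquad|Z|\le N-2 .
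\end{equation}

\step{2. Sharp decay of the wave component.} By \eqref{source} and \eqref{boot}, $|F|_m\lesssim\eps\lambda^{-3}s^{-3}=\eps t^{-3}$. Fix $\bar s\le s_1$ and $|Z|\le m$. On $[s_0,\bar s]$ we have $|\Box Zu|\lesssim\eps\bar s^{k\delta}t^{-3}$, and \eqref{usob} controls the region $s\le s_0+1$. Proposition~\ref{barrier} gives $|Zu|\lesssim\eps\bar s^{k\delta}/t$ on $\Hcal_{\bar s}$. That is,
\begin{equation}\label{usharp}
|u|_m\lesssim\eps/t .
\end{equation}
In particular, Lemmas~\ref{KGenergy} and~\ref{ray} apply.

\step{3. Energy of the Klein-Gordon component.} Let $|Z|\le N$. By \eqref{comm}, \eqref{usharp}, and \eqref{boot},
\[
s^{-k\delta}\big(|\Lcal Zv|+|\del u||\del Zv|\big)
\lesssim\lambda|u|_me_N+\lambda|u|_Ne_m
\lesssim s^{-1}\big(\eps\,e_N+\eps^{1/2}s^{1/2}t^{-1}|u|_N\big).
\]
By \eqref{boot} and \eqref{uL2}, the right-hand side has $L^2$ norm $O(\eps^{3/2}s^{-1+\delta})$. Lemma~\ref{KGenergy} gives
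\begin{equation}\label{venergy}
\|e[Zv]\|\lesssim\eps s^{(k+1)\delta},\qquad|Z|\le N .
\end{equation}
Hence $\|e_N\|\lesssim\eps s^\delta$, which improves the first bound in \eqref{boot}. By \eqref{sobolev} we also have
\begin{equation}\label{vsob}
|Zv|\lesssim\eps t^{-3/2}s^\gamma,\qquad|Z|\le N-2 .
\end{equation}

\step{4. Sharp decay of the Klein-Gordon component.} We apply Lemma~\ref{ray} to $w=Zv$ with $|Z|\le m$. By \eqref{vsob}, \eqref{usob}, and \eqref{usharp},
\[
[w]\lesssim\eps\lambda^{-3/2}s^{-3/2+\gamma},\qquad 1+s^2|\del u|+t|Lu|\lesssim s^\gamma .
\]
By \eqref{cone}, a ray meets $\Kcal$ only where $s\ge\lambda$. The term $[w](s_0)$ therefore vanishes unless $\lambda\le s_0$. Since $\gamma\le1/4$, the terms containing $[w]$ contribute at most a constant times
\begin{equation}\label{errors}
\eps\lambda^{-2}+\eps\lambda^{-3/2}\lambda^{-1+\gamma}+\eps\lambda^{-3/2}\int_\lambda^\infty\sigma^{-2+2\gamma}\,d\sigma\lesssim\eps\lambda^{-2}.
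\end{equation}
There remains the term $\Lcal w$.
\begin{itemize}
\item If $k\ge1$, then \eqref{comm}, \eqref{usharp}, and \eqref{boot} give $s^{3/2}|\Lcal w|\lesssim\eps^{3/2}\lambda^{-2}s^{-1+k\delta}$. The integral of this is $O(\eps\lambda^{-2}s^{k\delta})$.

\item If $k=0$, then $\Lcal w$ is a combination of products $\del^iu\,\del^jv$ with $1\le i\le m$ and $j\le m+1$. By \eqref{usob} and \eqref{vsob}, $s^{3/2}|\Lcal w|\lesssim\eps^2\lambda^{-3/2}s^{-2+2\gamma}$, which is covered by \eqref{errors}.
\end{itemize}
In both cases $s^{3/2}e[Zv]\lesssim\eps\lambda^{-2}s^{k\delta}$. Thus
\begin{equation}\label{vsharp}
e_m\lesssim\eps\lambda^{-2}s^{-3/2}\le\eps t^{-3/2},
\end{equation}
which improves the second bound in \eqref{boot}.

\step{5. Putting it all together.} For small $\eps$, both bounds in \eqref{boot} have been improved by a factor of $2$. The estimates \eqref{uL2}, \eqref{usharp}, and \eqref{venergy} verify the continuation criterion. By continuity, the solution is global and all the above estimates hold for $s\ge s_0$.

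The bounds \eqref{main1} follow from \eqref{uenergy}, \eqref{norms}, and \eqref{venergy}. The bound on $u$ in \eqref{main3} follows from \eqref{usharp} if $I=0$. If $I\ne0$ it follows from \eqref{usob}, since $t^{1/2}\le s$. The first two bounds on $v$ in \eqref{main3} are \eqref{vsharp} and \eqref{vsob}. For the third, \eqref{venergy} gives $\|\lambda^{-1}\del Zv\|\lesssim\eps s^\gamma$ for $|Z|\le N$, and we use \eqref{sobolev} with $p=-1$ together with $\lambda\le s$.

To prove \eqref{main2}, apply Lemma~\ref{KGenergy} to $\del^Iv$ with $|I|\le N$. The integrand is controlled by the norms of the products $\del^iu\,\del^jv$ with $1\le i\le N$ and $i+j=|I|+2$. If $j\le N$, then
\[
\|\del^iu\,\del^jv\|\lesssim\eps^2s^{-2+2\gamma},
\]
which is integrable. Indeed, for $i<N$ we use \eqref{usob} and \eqref{venergy}. For $i=N$ we have $j\le2$, and we use \eqref{uL2} and \eqref{vsob}. When $|I|<N$ there is no other term, so the energy is $O(\eps)$. When $|I|=N$ there is one more term, and by \eqref{usharp} it satisfies
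\[
|\del u||\del^{N+1}v|\lesssim\eps s^{-1}\sum_{|I'|=N}e[\del^{I'}v].
\]
Gronwall's inequality gives the bound $C\eps s^{C\eps}$. This completes the proof of Theorem~\ref{main}.\qed

\appendix

\section{Proof of the lower bounds}\label{appendix}

\begin{proof}[Proof of Proposition~\ref{sharp}, part 1]
Fix $q_0\in(1,s_0)$ and a function $f\in C_c^\infty((1,s_0))$ with $f(y)=2(y-q_0)$ near $q_0$. Then $u=\kappa f(t-r)/r$ is a smooth free wave in $\{s\ge s_0\}$. We take $\kappa$ to be a small fixed multiple of $\eps$, so that $u$ contributes at most $\eps/2$ to \eqref{data}. The equation for $v$ is now linear.

Use the coordinates $q=t-r-q_0$ and $r$. Near $q=0$ we have $u=2\kappa q/r$, and for radial $w$,
\[
r\Lcal(w/r)=2\big(\del_r-\kappa r^{-1}q\,\del_q\big)\del_qw-\del_r^2w+c^2w .
\]
Fix a nonzero $\chi\in C_c^\infty((-1,0))$ and, for large $\mu$, set
\[
w_\mu=\mu^{-N-1/2}r^{-\kappa}\chi(\mu r^\kappa q).
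\]
On a bounded range $s_0\le s\le s_1$, this function is supported where $|q|\lesssim1/\mu$ and $r$ is bounded above and below. The derivatives of $w_\mu/r$ of order at most $N+1$ are $O(1)$ in $L^2(\Hcal_{s_0})$, uniformly in $\mu$ and $\kappa$.

Since $\del_qw_\mu$ is a function of $r^\kappa q$ alone, the first term in $r\Lcal(w_\mu/r)$ vanishes. The other two terms, with their derivatives of order at most $N$, are $O(\mu^{-1/2})$ on a shell of width $O(\mu^{-1})$. They are therefore $O(\mu^{-1})$ in $L^2(\Hcal_s)$, with constants depending on $s_1$. Let $v_\mu$ be the solution to $\Lcal v_\mu=0$ with the same Cauchy data as $w_\mu/r$. By the linear energy estimates on $[s_0,s_1]$, the derivatives of $v_\mu-w_\mu/r$ of order at most $N+1$ tend to $0$ in $L^2(\Hcal_s)$ as $\mu\to\infty$.

On $\Hcal_s$ we have $\lambda^{-2}|dr|=(1+r/t)|dq|$, and $q=0$ corresponds to $r=(s^2-q_0^2)/(2q_0)\approx s^2$. Hence
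\[
\lim_{\mu\to\infty}\|\del_s\del_t^Nv_\mu(s)\|^2
=\lim_{\mu\to\infty}4\pi\int\mu r^{2N\kappa}\chi^{(N+1)}(\mu r^\kappa q)^2(1+r/t)\,dq
\approx s^{2(2N-1)\kappa}.
\]
Multiplying $v_\mu$ by a small fixed multiple of $\eps$ proves the first assertion.

For the second, keep $u$ fixed and consider data for $v$ in $H^{N+1}\times H^N$, supported in a fixed compact neighborhood of $\{q=0\}$ in $\Hcal_{s_0}\cap\Kcal$. The linear maps sending the data to $\del_s\del_t^Nv(s)\in L^2$ have norms that tend to infinity with $s$. By the uniform boundedness principle, these maps are unbounded on some fixed datum. A small multiple of that datum satisfies \eqref{data}.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{sharp}, part 2]
For $t\ge s_0^2$, the flat slices of $\Kcal$ lie in the future of $\Hcal_{s_0}$. On these slices $E=\int F\,dx$ is a positive constant, because $v$ is a free Klein-Gordon field. The moments $M_0(t)=\int u\,dx$ and $M_2(t)=\int r^2u\,dx$ satisfy
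\[
M_0''=E,\qquad M_2''=6M_0+\int r^2F\,dx\le6M_0+Et^2 .
\]
Hence $M_0=Et^2/2+O(t)$ and $M_2\le Et^4/3+O(t^3)$, so that
\[
\int s^2u\,dx=t^2M_0-M_2\ge Et^4/6-O(t^3).
\]
Integrate over $T\le t\le2T$ and pass to the coordinates $(s,x)$. The Cauchy--Schwarz inequality on $\{r\le2T\}$ gives, for large $T$,
\[
ET^5\lesssim T^{3/2}\int_{s_0}^{2T}s^3\|u/t\|\,ds .
\]
Thus $\|u/t\|$ is not $O(s^{-\beta})$ for any $\beta>1/2$. Since $\|u\|_{\EW^a}\ge as^a\|u/t\|$, the claim follows.
\end{proof}

\end{document}
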